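\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title[The Bouchard-Mari\~no conjecture from cut-and-join]
{The Bouchard-Mari\~no conjecture on Hurwitz numbers
from the cut-and-join equation alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
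We prove the Bouchard-Mari\~no conjecture by one induction
whose only input is the cut-and-join equation. The polynomial
structure of Hurwitz numbers, which earlier proofs obtain from
the ELSV formula or from the infinite wedge space, comes out as
a consequence. The induction step inserts the output of the
topological recursion into the cut-and-join equation. The error
is a polynomial in the coordinate $t$ of the Lambert curve. It
is divisible by $t^2$ and has degree at most one, so it vanishes.
\end{abstract}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}
\label{sect:intro}

This paper gives a short proof that Hurwitz numbers obey the
topological recursion of Eynard and Orantin \cite{EO}. The
statement was conjectured by Bouchard and Mari\~no \cite{BM} and
is the main theorem of Eynard, Mulase and Safnuk \cite{EMS}. We
deduce it from the cut-and-join equation using only the Leibniz
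rule and the residue theorem.

Let $\mu$ be a partition of length $\ell$, and put
$r=2g-2+\ell+|\mu|$. The \emph{Hurwitz number} $h_{g,\mu}$
counts connected genus $g$ covers of $\mathbb{P}^1$ with profile
$\mu$ over $\infty$, simple branching over $r$ fixed points, and
no other branching. Each cover is weighted by the reciprocal of
its number of automorphisms. We form the symmetric power series
\begin{equation}
\label{eq:H}
H_{g,\ell}=\sum_{\mu_1,\dots,\mu_\ell\ge1}
\frac{|\Aut\mu|}{r!}\,h_{g,\mu}\,
x_1^{\mu_1}\cdots x_\ell^{\mu_\ell}.
\end{equation}
On the \emph{Lambert curve} $x=ye^{-y}$ we use the coordinate $t$
given by $y=1-1/t$, so that
$$
D:=x\frac{d}{dx}=c(t)\frac{d}{dt},\qquad c(t)=t^2(t-1).
$$
A power series in $x$ is regarded as an expansion at $t=1$. The
function $x$ has one critical point, $t=\infty$, and it is simple.
We write $s=s(t)=-t+O(1)$ for the local involution with
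$x(s)=x(t)$. Put
$$
\omega_{0,1}=0,\qquad
\omega_{0,2}=\frac{dt_1\,dt_2}{(t_1-t_2)^2},\qquad
\omega_{g,\ell}=d_1\cdots d_\ell H_{g,\ell}
\quad\text{for } 2g-2+\ell>0.
$$
We call $2g-2+\ell$ the \emph{complexity} of $(g,\ell)$, and say
that $(g,\ell)$ is \emph{stable} if it is positive. Throughout,
$L=\{1,\dots,\ell\}$ and $t_I=(t_i)_{i\in I}$. Products of
differentials are tensor products, and terms of negative genus
are zero.

\begin{thm}[The Bouchard-Mari\~no conjecture]
\label{thm:BM}
For every stable $(g,\ell+1)$ the form $\omega_{g,\ell+1}$ is
polynomial in the $t$-variables, and
\begin{multline}
\label{eq:TR}
\omega_{g,\ell+1}(t_0,t_L)=\Res_{t=\infty}K(t,t_0)
\bigg(\omega_{g-1,\ell+2}(t,s,t_L)\\
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=L}}
\omega_{g_1,|I|+1}(t,t_I)\,\omega_{g_2,|J|+1}(s,t_J)\bigg),
\end{multline}
where
$$
K(t,t_0)=\half\left(\frac{1}{t-t_0}-\frac{1}{s-t_0}\right)
\frac{dt_0}{(1/t-1/s)\,dx/x}.
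$$
\end{thm}

In \cite{EMS} the recursion is also written in terms of the
linear Hodge integrals
$$
\la\tau_{n_L}\Lambda_g^\vee(1)\ra=
\int_{\overline{\mathcal M}_{g,\ell}}
\psi_1^{n_1}\cdots\psi_\ell^{n_\ell}
\big(1-\lambda_1+\cdots+(-1)^g\lambda_g\big).
$$
To state this version, let $\hat\xi_n(t)=D^n(t-1)$ and
$d\hat\xi_{n_I}=\prod_{i\in I}d\hat\xi_{n_i}(t_i)$. For a Laurent
expansion at $t=\infty$ let
$[\sum_k a_kt^k\,dt]_+=\sum_{k\ge0}a_kt^k\,dt$, and define
\begin{align*}
P_{a,b}(t)\,dt&=\half\left[\frac{ts}{t-s}
\Big(\hat\xi_{a+1}(t)\hat\xi_{b+1}(s)
+\hat\xi_{a+1}(s)\hat\xi_{b+1}(t)\Big)\frac{dt}{c(t)}\right]_+,\\
P_m(t,t_i)\,dt\,dt_i&=d_{t_i}\left[\frac{ts}{t-s}
\left(\frac{\hat\xi_{m+1}(t)\,ds}{s-t_i}
+\frac{\hat\xi_{m+1}(s)\,dt}{t-t_i}\right)\right]_+ .
\end{align*}

\begin{thm}
\label{thm:Hodge}
For every stable $(g,\ell+1)$ other than the initial cases $(0,3)$
and $(1,1)$,
\begin{multline}
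\label{eq:Hodge}
\sum_{n,n_L}\la\tau_n\tau_{n_L}\Lambda_g^\vee(1)\ra\,
d\hat\xi_n(t)\,d\hat\xi_{n_L}
=\sum_{i=1}^\ell\sum_{m,n_{L\setminus i}}
\la\tau_m\tau_{n_{L\setminus i}}\Lambda_g^\vee(1)\ra\,
P_m(t,t_i)\,dt\,dt_i\,d\hat\xi_{n_{L\setminus i}}\\
+\sum_{a,b,n_L}\bigg(
\la\tau_a\tau_b\tau_{n_L}\Lambda_{g-1}^\vee(1)\ra
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=L}}^{\rm stable}
\la\tau_a\tau_{n_I}\Lambda_{g_1}^\vee(1)\ra
\la\tau_b\tau_{n_J}\Lambda_{g_2}^\vee(1)\ra\bigg)
P_{a,b}(t)\,dt\,d\hat\xi_{n_L}.
\end{multline}
\end{thm}

\begin{rem}
The ELSV formula \cite{ELSV} plays no part in the proof of
Theorem~\ref{thm:BM}. It is needed only to rewrite that theorem
as Theorem~\ref{thm:Hodge}.
\end{rem}

We now describe the earlier proofs. The series \eqref{eq:H} are
given at $t=1$, while the recursion takes place at $t=\infty$. A
proof must therefore continue them to the critical point and
control their poles there. In \cite{EMS}, which builds on
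\cite{MZ}, the ELSV formula supplies this information. The
recursion is then obtained by symmetrizing the cut-and-join
equation under $t\mapsto s(t)$. Dunin-Barkowski, Kazarian,
Orantin, Shadrin and Spitz \cite{DKOSS} shortened the
symmetrization. They also replaced the ELSV formula by a
polynomiality theorem, proved with the Okounkov-Pandharipande
operators on the infinite wedge space. Theirs is the proof
closest to ours.

In the language of \cite{BEO,BS}, symmetrization turns the
\emph{linear} loop equation into the \emph{quadratic} one. That
step is short, and the weight of these proofs lies in
establishing polynomiality and the linear loop equation
beforehand. The same division appears for double Hurwitz numbers,
where the linear loop equation was a hypothesis in \cite{DK} and
was later proved with the infinite wedge space in \cite{BDKLM}.
There are other routes as well. The paper \cite{BEMS} uses a
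matrix model (see \cite{DKOSS} for a discussion of its rigor).
Eynard \cite{E} shows that the conjecture is equivalent to the
ELSV formula. Bychkov, Dunin-Barkowski, Kazarian and Shadrin
\cite{BDKS} treat a much larger class of problems by analyzing the
poles of closed formulas for the correlators of hypergeometric
KP $\tau$-functions.

Our observation is that no advance knowledge of the poles is
needed. At each step of an induction we take the polynomial
produced by the right-hand side of \eqref{eq:TR} and insert it
into the cut-and-join equation. The error $\eps(t)$ is a
polynomial divisible by $t^2$. The familiar symmetrization shows
that $\eps(t)+\eps(s)$ is bounded at $t=\infty$. We then use the
cut-and-join equation a second time, one step lower and with two
of its variables placed at $t$ and $s(t)$. It shows that
$\eps(t)/s+\eps(s)/t$ is bounded too. Hence $\eps=O(t)$, and so
$\eps=0$. Thus one further identity and one contour integral take
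the place of the ELSV formula, the infinite wedge space, or the
closed formulas. We have not found this step in the literature.
No general theorem on the topological recursion is used, not
even the symmetry of its solutions.

Section~\ref{sect:CAJ} writes the cut-and-join equation on the
Lambert curve, and Section~\ref{sect:residue} contains two residue
lemmas. The induction is carried out in Section~\ref{sect:proof}.
In Section~\ref{sect:Hodge} we deduce polynomiality and
Theorem~\ref{thm:Hodge}. The two initial cases are evaluated in
the Appendix.

\section{The cut-and-join equation on the Lambert curve}
\label{sect:CAJ}

In this section we express the cut-and-join equation through
disconnected correlators, for which it is linear. Let
$$
\Delta=\half\sum_{a,b\ge1}\left((a+b)p_ap_b
\frac{\partial}{\partial p_{a+b}}
+ab\,p_{a+b}\frac{\partial^2}{\partial p_a\partial p_b}\right).
$$
The \emph{cut-and-join equation} \cite{GJ,GJV} says that
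$\partial/\partial\beta-\Delta$ annihilates
$\exp\sum_{g,\mu}h_{g,\mu}\,p_\mu\,\beta^r/r!$, where
$p_\mu=\prod_i p_{\mu_i}$. It records that multiplying a
permutation by a transposition either cuts one cycle or joins
two. Setting $\beta=\hbar$ and replacing $p_k$ by $p_k/\hbar^k$,
we obtain $\Theta Z=0$, where
$$
\Theta=\hbar\frac{\partial}{\partial\hbar}
+\sum_{k\ge1}kp_k\frac{\partial}{\partial p_k}-\hbar\Delta,
\qquad
Z=\exp\sum_{g,\mu}\hbar^{2g-2+\ell(\mu)}\,
\frac{h_{g,\mu}}{r!}\,p_\mu .
$$

We work with power series in the $x_i$, with the differences
$x_i-x_j$ inverted. Expansion for $|x_1|\ll|x_2|\ll\cdots$ is
injective on this ring. Since $t=1+x+\cdots$, the ring contains
$\bQ[t_i,(t_i-t_j)^{-1}]$, and we label arguments by $t_i$.

\begin{Def}
Let $\kappa(t_1,t_2)=x_1x_2/(x_1-x_2)^2$. Put
$$
W_{0,1}=0,\qquad W_{0,2}=D_1D_2H_{0,2}+\kappa,\qquad
W_{g,\ell}=D_1\cdots D_\ell H_{g,\ell}
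\quad\text{for stable }(g,\ell).
$$
The \emph{disconnected correlator} of complexity $\chi$ is the
symmetric function
\begin{equation}
\label{eq:N}
N_\chi(t_L)=\sum\prod_a W_{g_a,|I_a|}(t_{I_a}).
\end{equation}
The sum is over all partitions of $L$ into nonempty blocks $I_a$,
each with a genus $g_a\ge0$, such that
$\sum_a(2g_a-2+|I_a|)=\chi$. In particular $N_\chi=0$ for $\chi<0$,
and $N_\chi(t_\emptyset)=\delta_{\chi,0}$.
\end{Def}

We also need the operators
$$
E_if=D_i(f/t_i)=(t_i-1)\left(t_i\frac{\partial f}{\partial t_i}
-f\right).
$$
If the lowest homogeneous part of a power series in the $x_i$ has
degree $d$, then $\chi+\sum_iE_i$ multiplies that part by $\chi+d$.
So this operator is injective on power series when $\chi>0$. When
$\chi=0$ it is injective on power series without constant term.

\begin{prop}
\label{prop:CAJ}
For every $\chi\ge0$ we have
\begin{equation}
\label{eq:CAJ}
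\Big(\chi+\sum_{i\in L}E_i\Big)N_\chi(t_L)=S_\chi(t_L)
:=\half\sum_{i\in L}\Big[(D'+D_i)N_{\chi-1}(t',t_L)\Big]_{t'=t_i},
\end{equation}
where $D'$ acts on $t'$. Moreover,
\begin{equation}
\label{eq:W02}
W_{0,2}=D_1D_2\log(t_1-t_2)=\frac{c(t_1)c(t_2)}{(t_1-t_2)^2}.
\end{equation}
\end{prop}

The restriction in \eqref{eq:CAJ} makes sense because $D'+D_i$
annihilates $\kappa(t',t_i)$. By \eqref{eq:W02}, we have
$\omega_{g,\ell}=W_{g,\ell}\prod_i dx_i/x_i$ for all $(g,\ell)$.
The proposition is a repackaging of known facts. For the
commutator used below see \cite{FW}, and for the absorption of
$\kappa$ into $W_{0,2}$ see \cite{BKLPS}.

\begin{proof}
Put $\alpha_k=k\,\partial/\partial p_k$ and $\alpha_{-k}=p_k$ for
$k>0$, and $\alpha_0=0$. Then
$\Delta=\half\sum_{a,b\ge1}(\alpha_{-a}\alpha_{-b}\alpha_{a+b}
+\alpha_{-a-b}\alpha_a\alpha_b)$, and
$[\alpha_j,\alpha_k]=j\delta_{j+k,0}$ gives
$[\alpha_k,\Delta]=\frac k2\sum_{a\in\mathbb Z}\alpha_a\alpha_{k-a}$.
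Let $Y=DH_{0,1}=x+O(x^2)$ and
$J(x)=\sum_k\alpha_kx^k-Y/\hbar$. It follows that
\begin{equation}
\label{eq:comm}
[J,\Theta]=D\big((1-Y)J\big)-\frac\hbar2\,D\,\no{J^2}
+\frac{(1-Y)DY-Y}{\hbar},
\end{equation}
where the colons place derivatives to the right.

For an operator $O$ write $\la O\ra=(OZ)|_{p=0}$. Then
\begin{equation}
\label{eq:Wick}
\la J(x_1)\cdots J(x_\ell)\ra=\sum_{\chi\ge0}\hbar^\chi N_\chi(t_L).
\end{equation}
To see this, move each $p_k$ to the left, where it vanishes. The
commutator produced by positions $i<j$ is
$\sum_{k\ge1}k(x_i/x_j)^k=\kappa(t_i,t_j)$. The remaining
derivatives act on the exponential $Z$ and give a sum over set
partitions, in which the shift $-Y/\hbar$ cancels the blocks of
type $(0,1)$. If $J(x_i)$ is replaced by $\no{J(x_i)^2}$, the same
rule applies with $t_i$ repeated and with the term $\kappa$ between
its two copies omitted.

Since $(\Theta F)|_{p=0}=\hbar\,\partial_\hbar(F|_{p=0})$ for any
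$F$, the equation $\Theta Z=0$ gives
$$
0=\hbar\,\partial_\hbar\la J(x_1)\cdots J(x_\ell)\ra
+\sum_i\la J(x_1)\cdots[J(x_i),\Theta]\cdots J(x_\ell)\ra .
$$
For $\ell=1$ the coefficient of $\hbar^{-1}$ reads $(1-Y)DY=Y$.
Thus $x=Ye^{-Y}$, so $1-Y=1/t$, and the last term of
\eqref{eq:comm} vanishes. The coefficient of $\hbar^\chi$ is now
\eqref{eq:CAJ}.

For $\chi=0$ and $\ell=2$ we get $(E_1+E_2)W_{0,2}=0$. The function
$B=D_1D_2\log(t_1-t_2)=D_1D_2\log(y_1-y_2)$ solves the same
equation, because $E_iD_i=D_i\circ y_i\partial_{y_i}$ and
$(y_1\partial_{y_1}+y_2\partial_{y_2})\log(y_1-y_2)=1$. The
difference
$$
W_{0,2}-B=D_1D_2\left(H_{0,2}-\log\frac{y_1-y_2}{x_1-x_2}\right)
$$
is a power series without constant term, so it is zero.
\end{proof}

For any finite set of variables $t_i$, let
$$
\cR=\Big(\prod_i t_i^2\Big)\,\bQ\big[t_i,(t_i-t_j)^{-1}\big].
$$
This space is preserved by the $D_i$ and the $E_i$. It contains
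$W_{0,2}$, and it contains $W_{g,\ell}$ whenever $\omega_{g,\ell}$
is polynomial.

\begin{lem}
\label{lem:S}
Suppose that all stable $\omega_{h,k}$ of complexity less than
$\chi$ are polynomial. Then $S_\chi\in\cR$, and for distinct
nonzero $t_i$,
\begin{equation}
\label{eq:Sres}
S_\chi(t_L)=\sum_{i\in L}\Res_{t'=t_i}N_{\chi-1}(t',t_L)\,
\frac{x_i\,dx'}{(x'-x_i)^2},\qquad x'=x(t').
\end{equation}
\end{lem}

\begin{proof}
Every term of $N_{\chi-1}(t',t_L)$ lies in $\cR$. The denominator
$t'-t_i$ occurs only in the factor $W_{0,2}(t',t_i)$, and
$$
(D'+D_i)W_{0,2}(t',t_i)=D'D_i\,\frac{c(t')-c(t_i)}{t'-t_i}
=c(t')c(t_i).
$$
Hence $S_\chi\in\cR$. Next, by \eqref{eq:W02},
$N_{\chi-1}(t',t_L)$ is the sum of
$\kappa(t',t_i)N_{\chi-1}(t_{L\setminus i})$ and a function that is
symmetric in $t',t_i$ and holomorphic at $t'=t_i$. The first
summand contributes to the $i$-th term of neither side of
\eqref{eq:Sres}, since $x'dx'/(x'-x_i)^4$ has no residue. For the
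second, Cauchy's formula gives its $D'$-derivative at $t'=t_i$. By
symmetry this is half of its $(D'+D_i)$-derivative.
\end{proof}

\section{Residues at the critical point}
\label{sect:residue}

In this section we consider functions of $t$ that are meromorphic
at $\infty$ and may depend on parameters. We call such a function
\emph{regular} if it has no pole at $t=\infty$. Write
$\bar f(t)=f(s(t))$, and call $f$ \emph{invariant} if $\bar f=f$.
Put
$$
u=1/t,\qquad \bar u=1/s.
$$
Both $\bar u-u$ and $dx/x$ have a simple zero at $\infty$, and $D$
commutes with the bar. An invariant function is a meromorphic
function of $x$. Therefore an invariant function with at most a
simple pole is regular, and $D$ preserves the regular invariant
functions.

\begin{Def}[cf.\ \cite{BEO,BS}]
Let $q$ be invariant. The pair $(f,q)$ satisfies the \emph{loop
equations} if
$$
f+\bar f\qquad\text{and}\qquad q-\bar uf-u\bar f
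$$
are regular. The first condition is the \emph{linear} loop
equation.
\end{Def}

These conditions are linear in the pair. They hold for $(f,0)$
whenever $f$ has at most a simple pole. Our first lemma is
standard \cite{EO,EMS}.

\begin{lem}
\label{lem:TR}
Let $q$ be invariant, and put
$\theta=\dfrac{q}{\bar u-u}\,\dfrac{dx}{x}$. Then
$$
\Res_{t=\infty}K(t,t_0)\,q\,(dx/x)^2=[\theta]_+\big|_{t=t_0}.
$$
If $f$ is defined by $f\,dx/x=[\theta]_+$, then $(f,q)$ satisfies
the loop equations.
\end{lem}

\begin{proof}
The involution changes the sign of $\theta$ and preserves residues
at $\infty$. So the two terms of $K$ contribute equally, and the
residue is $-dt_0\Res_{t=\infty}\theta/(t-t_0)$. This is
$[\theta]_+$ at $t_0$. For the same reason $\theta$ has no residue,
so $\theta-[\theta]_+$ is holomorphic at $\infty$. Thus $f$ differs
from $f_0=q/(\bar u-u)$ by a function with at most a simple pole.
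Finally, $f_0+\bar f_0=0$ and $q-\bar uf_0-u\bar f_0=0$.
\end{proof}

The second lemma controls a residue taken at two points that
collide as $t\to\infty$. It plays the role of the principle,
found in \cite{DKPS}, that higher loop equations follow from the
linear and quadratic ones.

\begin{lem}
\label{lem:contour}
Let $\Phi(t',t)$ be meromorphic near $(\infty,\infty)$, with poles
only along $t'=\infty$, $t'=t$ and $t'=s(t)$. Suppose that
$\Phi(t',t)+\Phi(s(t'),t)$ has no pole along $t'=\infty$. Then
$$
\Big(\Res_{t'=t}+\Res_{t'=s(t)}\Big)\,\Phi(t',t)\,
\frac{x\,dx'}{(x'-x)^2}
$$
is regular.
\end{lem}

\begin{proof}
Choose a small closed invariant disc $\Omega$ around $\infty$ on
which $x$ is a double cover, and let $t\ne\infty$ be an interior
point. The form $x\,dx'/(x'-x)^2$ is holomorphic at $t'=\infty$ and
invariant under $t'\mapsto s(t')$. Averaging over this involution
shows that its product with $\Phi$ has no residue at $t'=\infty$.
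Our expression therefore equals
$$
\frac1{2\pi i}\oint_{\partial\Omega}\Phi(t',t)\,
\frac{x\,dx'}{(x'-x)^2}.
$$
The integrand is holomorphic in $t$ on the whole interior of
$\Omega$, including $t=\infty$.
\end{proof}

\section{Proof of the topological recursion}
\label{sect:proof}

We now prove Theorem~\ref{thm:BM}. The induction is on the
complexity and, for fixed complexity, on the number of variables.
Fix $(g,\ell+1)$ of complexity $\chi=2g-1+\ell>0$. Assume the
theorem in all stable cases of smaller complexity, and in those of
complexity $\chi$ with at most $\ell$ variables. For $(1,1)$ this
assumption is empty, so no separate base case is needed.

\subsection*{The candidate}
Consider the invariant function
$$
U_{g,\ell}(t,t_L)=W_{g-1,\ell+2}(t,s,t_L)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=L}}
W_{g_1,|I|+1}(t,t_I)\,W_{g_2,|J|+1}(s,t_J),
$$
which involves only complexities less than $\chi$. Define
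$\varphi$ by
\begin{equation}
\label{eq:phi}
\varphi(t,t_L)\,\frac{dx}{x}
=\left[\frac{U_{g,\ell}(t,t_L)}{\bar u-u}\,\frac{dx}{x}\right]_+ .
\end{equation}
By \eqref{eq:W02} and the induction hypothesis, the Laurent
coefficients of $U_{g,\ell}$ at $t=\infty$ are polynomials in $t_L$
divisible by $\prod_ic(t_i)$. Hence $\varphi$ is a polynomial
divisible by $c(t)\prod_ic(t_i)$. By Lemma~\ref{lem:TR}, both
assertions of the theorem will follow once we show that
$\varphi=W_{g,\ell+1}$.

Let $f$ be $N_\chi(t,t_L)$ with its one-block term $W_{g,\ell+1}$
replaced by $\varphi$. The stable factors of all the other terms
are covered by the induction hypothesis, so $f\in\cR$. Put
$\cL=\chi+\sum_{i\in L}E_i$, an operator that does not act on $t$.
The error of $f$ in the cut-and-join equation \eqref{eq:CAJ} is
\begin{equation}
\label{eq:eps}
\eps:=\cL f+D(uf)-S_\chi(t,t_L)
=(\cL+D\circ u)\big(\varphi-W_{g,\ell+1}\big).
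\end{equation}
The first expression lies in $\cR$ by Lemma~\ref{lem:S}. The second
is a power series at the point $(1,\dots,1)$, through which all the
diagonals pass. So $\eps$ has no pole on any diagonal, and
\begin{equation}
\label{eq:divisible}
\eps\ \text{is a polynomial divisible by}\ t^2 .
\end{equation}

\subsection*{The loop equations}
Group the terms of \eqref{eq:N} according to the blocks that
contain $t$ and $s$. For any $m$ and any list of variables $t_M$
this gives
\begin{equation}
\label{eq:blocks}
\big(N_m(t,t_M),\,N_{m-1}(t,s,t_M)\big)
=\sum_{h\ge0,\ I\subset M}
\big(W_{h,|I|+1}(t,t_I),\,U_{h,|I|}(t,t_I)\big)\,
N_{m-2h+1-|I|}(t_{M\setminus I}).
\end{equation}
The unstable pairs on the right are $(0,0)$ and $(W_{0,2},0)$. They
satisfy the loop equations, since $W_{0,2}$ has a simple pole at
$t=\infty$. By Lemma~\ref{lem:TR}, so do the pairs covered by the
induction hypothesis, and so does $(\varphi,U_{g,\ell})$. Therefore
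the left-hand side of \eqref{eq:blocks} satisfies the loop
equations whenever $m<\chi$. It also does so for $m=\chi$ and
$M=L$, once $N_\chi$ is replaced by $f$. In particular, with
$$
q=N_{\chi-1}(t,s,t_L),\qquad F=N_{\chi-1}(t,t',t_L),\qquad
G=N_{\chi-2}(t,s,t',t_L),
$$
the following four invariant functions of $t$ are regular:
$$
A=f+\bar f,\qquad Q=q-\bar uf-u\bar f,\qquad
A'=F+\bar F,\qquad Q'=G-\bar uF-u\bar F .
$$

For generic $t_L$ and $t$ near $\infty$, define
$$
\cI\Phi=\sum_{a\in\{t,\,s,\,t_1,\dots,t_\ell\}}
\Res_{t'=a}\Phi\,\frac{x(a)\,dx'}{(x'-x(a))^2}.
$$
This operator commutes with the bar and with multiplication by
functions of $t$. We claim that $\cI A'$ and $\cI Q'$ are regular.
The residue at $t_i$ is an integral over a fixed small circle, so
it preserves regularity. To the residues at $t$ and $s$ we apply
Lemma~\ref{lem:contour}. Its condition on the poles holds because
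$A'$ and $Q'$ are regular in $t$. Its other condition is the linear
loop equation, in the variable $t'$, for the symmetric functions
$N_{\chi-1}$ and $N_{\chi-2}$. This proves the claim.

\subsection*{Two identities for the error}
Let $q_1$ and $q_2$ be the $D$-derivatives of $N_{\chi-1}$ in its
first and second arguments, evaluated at $(t,s,t_L)$. Then
$\bar q_2=q_1$ and $q_1+q_2=Dq$. In $\cI F$ the residue at $t'=s$
equals $q_2$, and the other residues add up to $S_\chi(t,t_L)$ by
\eqref{eq:Sres}. Thus
\begin{equation}
\label{eq:one}
\eps=\cL f+D(uf)+q_2-\cI F,\qquad
\bar\eps=\cL\bar f+D(\bar u\bar f)+q_1-\cI\bar F .
\end{equation}
The cut-and-join equation for $N_{\chi-1}$ in $\ell+2$ variables is
an identity of rational functions, by the induction hypothesis. So
we may evaluate it at $(t,s,t_L)$. With $\sigma=u+\bar u$, and
using \eqref{eq:Sres} again, it reads
\begin{equation}
\label{eq:two}
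\big(\cL-1+(D\sigma)\big)q+uq_1+\bar uq_2=\cI G .
\end{equation}

Add the two equations \eqref{eq:one}. Since
$uf+\bar u\bar f+q=\sigma A+Q$, we obtain
\begin{equation}
\label{eq:first}
\eps+\bar\eps=\cL A+D(\sigma A+Q)-\cI A'.
\end{equation}
Next add them with weights $\bar u$ and $u$. From $u\,Du=u-1$ and
its conjugate we get $\bar u\,Du=\bar u\,(D\sigma-1)+1$, and hence
$$
\bar u\,D(uf)+u\,D(\bar u\bar f)
=u\bar u\,DA+A+(D\sigma-1)(q-Q).
$$
Also $\bar u\cL f+u\cL\bar f=\cL(q-Q)$. The terms containing $q$,
$q_1$ and $q_2$ now make up the left-hand side of \eqref{eq:two},
so
\begin{equation}
\label{eq:second}
\bar u\eps+u\bar\eps
=u\bar u\,DA+A-\big(\cL-1+(D\sigma)\big)Q+\cI Q'.
\end{equation}

Every term on the right of \eqref{eq:first} and \eqref{eq:second}
is regular, because $D$ is applied only to regular invariant
functions. Therefore
$$
(\bar u-u)\,\eps=(\bar u\eps+u\bar\eps)-u(\eps+\bar\eps)
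$$
is regular, which means that $\eps=O(t)$ as $t\to\infty$. By
\eqref{eq:divisible}, $\eps=0$. Since $\chi>0$, the operator
$\cL+D\circ u$ in \eqref{eq:eps} is injective on power series.
Hence $\varphi=W_{g,\ell+1}$, and Theorem~\ref{thm:BM} is proved.
\qed

\begin{rem}
Suppose one knows in advance that $W_{g,\ell+1}$ is a polynomial
satisfying the linear loop equation. Then one can take $f=N_\chi$
and $\eps=0$, and \eqref{eq:first} shows that $DQ$, and hence $Q$,
is regular. This is in essence the argument of \cite{EMS,DKOSS}.
Identity \eqref{eq:second} is what removes the need for that
knowledge.
\end{rem}

\section{Polynomiality and linear Hodge integrals}
\label{sect:Hodge}

In this section we return to the coefficients of $H_{g,\ell}$.
Lagrange inversion gives $y=\sum_{k\ge1}k^{k-1}x^k/k!$, and
$Dy=t-1$. Hence
\begin{equation}
\label{eq:xi}
\hat\xi_n(t)=\sum_{k\ge1}\frac{k^{k+n}}{k!}\,x^k .
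\end{equation}
We first recover the statement from which \cite{EMS} and
\cite{DKOSS} derive the recursion.

\begin{cor}
For stable $(g,\ell)$, the coefficient of
$x_1^{\mu_1}\cdots x_\ell^{\mu_\ell}$ in $H_{g,\ell}$ is
$\prod_i\mu_i^{\mu_i}/\mu_i!$ times a polynomial in
$\mu_1,\dots,\mu_\ell$.
\end{cor}

\begin{proof}
Let $V$ be the space of polynomials $v(t)$ with $v(1)=0$ and
$Dv+D\bar v$ regular. It contains every $\hat\xi_n$, because
$\hat\xi_0(t)+\hat\xi_0(s)$ is regular and invariant. A nonzero
$v\in V$ has odd degree, because $\deg Dv=\deg v+2$ and
$s=-t+O(1)$. As $\deg\hat\xi_n=2n+1$, the $\hat\xi_n$ span $V$. By
Theorem~\ref{thm:BM} and Lemma~\ref{lem:TR}, $\omega_{g,\ell}$ is
polynomial and $W_{g,\ell}$ satisfies the linear loop equation in
each variable. Integrating from $t_i=1$ gives
$H_{g,\ell}\in V^{\otimes\ell}$, and \eqref{eq:xi} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hodge}]
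The ELSV formula \cite{ELSV} states that, for stable $(g,\ell)$,
$$
\frac{|\Aut\mu|}{r!}\,h_{g,\mu}
=\sum_{n_L}\la\tau_{n_L}\Lambda_g^\vee(1)\ra
\prod_{i=1}^\ell\frac{\mu_i^{\mu_i+n_i}}{\mu_i!}.
$$
By \eqref{eq:xi}, this gives
$W_{g,\ell}=\sum_{n_L}\la\tau_{n_L}\Lambda_g^\vee(1)\ra
\prod_i\hat\xi_{n_i+1}(t_i)$. Substitute these expressions into
\eqref{eq:phi} with $\varphi=W_{g,\ell+1}$, and multiply by
$\prod_i dx_i/x_i$. Note that $\hat\xi_{n+1}\,dx/x=d\hat\xi_n$ and
$1/(\bar u-u)=ts/(t-s)$.

Outside the two initial cases, the terms of $U_{g,\ell}$ with an
unstable factor are
$W_{g,\ell}(t,t_{L\setminus i})W_{0,2}(s,t_i)$ and their conjugates.
Since $\omega_{0,2}(t,t_i)=d_{t_i}\big(dt/(t-t_i)\big)$, they give
the terms of \eqref{eq:Hodge} containing $P_m$. In the remaining
terms the coefficient of $\hat\xi_{a+1}(t)\hat\xi_{b+1}(s)$ is
symmetric in $a$ and $b$, so they give the terms containing
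$P_{a,b}$.
\end{proof}

\section*{Appendix. The two initial cases}

We check that \eqref{eq:TR} produces the initial values used in
\cite{EMS}. From $1+\log x=-\sum_{m\ge2}t^{-m}/m$ one finds
$s=-t+\frac23+O(t^{-2})$. By \eqref{eq:phi} and \eqref{eq:W02},
$$
\omega_{0,3}=\left[\frac{ts\,c(s)}{t-s}
\left(\frac1{(t-t_1)^2(s-t_2)^2}+\frac1{(t-t_2)^2(s-t_1)^2}\right)
dt\right]_+dt_1\,dt_2=dt\,dt_1\,dt_2
$$
and
$$
\omega_{1,1}=\left[\frac{ts^3(s-1)}{(t-s)^3}\,dt\right]_+
=\left(\frac18\Big(t-\frac13\Big)^2-\frac1{18}\right)dt
=\frac{(t-1)(3t+1)}{24}\,dt .
$$

\begin{thebibliography}{99}

\bibitem{BDKLM}
G.~Borot, N.~Do, M.~Karev, D.~Lewa\'nski and E.~Moskovsky,
\emph{Double Hurwitz numbers: polynomiality, topological recursion
and intersection theory}, Math. Ann. \textbf{387} (2023), 179--243.

\bibitem{BEMS}
G.~Borot, B.~Eynard, M.~Mulase and B.~Safnuk,
\emph{A matrix model for simple Hurwitz numbers, and topological
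recursion}, J. Geom. Phys. \textbf{61} (2011), 522--540.

\bibitem{BEO}
G.~Borot, B.~Eynard and N.~Orantin,
\emph{Abstract loop equations, topological recursion, and
applications}, arXiv:1303.5808.

\bibitem{BKLPS}
G.~Borot, R.~Kramer, D.~Lewa\'nski, A.~Popolitov and S.~Shadrin,
\emph{Special cases of the orbifold version of Zvonkine's $r$-ELSV
formula}, arXiv:1705.10811.

\bibitem{BS}
G.~Borot and S.~Shadrin,
\emph{Blobbed topological recursion: properties and applications},
Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 39--87.

\bibitem{BM}
V.~Bouchard and M.~Mari\~no,
\emph{Hurwitz numbers, matrix models and enumerative geometry},
Proc. Sympos. Pure Math. \textbf{78} (2008), 263--283.

\bibitem{BDKS}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin,
\emph{Topological recursion for Kadomtsev-Petviashvili tau
functions of hypergeometric type}, arXiv:2012.14723.

\bibitem{DK}
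N.~Do and M.~Karev,
\emph{Towards the topological recursion for double Hurwitz numbers},
arXiv:1811.05107.

\bibitem{DKOSS}
P.~Dunin-Barkowski, M.~Kazarian, N.~Orantin, S.~Shadrin and
L.~Spitz, \emph{Polynomiality of Hurwitz numbers, Bouchard-Mari\~no
conjecture, and a new proof of the ELSV formula},
Adv. Math. \textbf{279} (2015), 67--103.

\bibitem{DKPS}
P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov and S.~Shadrin,
\emph{Loop equations and a proof of Zvonkine's $qr$-ELSV formula},
arXiv:1905.04524.

\bibitem{ELSV}
T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves},
Invent. Math. \textbf{146} (2001), 297--327.

\bibitem{E}
B.~Eynard, \emph{Intersection numbers of spectral curves},
arXiv:1104.0176.

\bibitem{EMS}
B.~Eynard, M.~Mulase and B.~Safnuk,
\emph{The Laplace transform of the cut-and-join equation and the
Bouchard-Mari\~no conjecture on Hurwitz numbers},
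Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 629--670;
arXiv:0907.5224.

\bibitem{EO}
B.~Eynard and N.~Orantin,
\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem{FW}
I.~B.~Frenkel and W.~Wang,
\emph{Virasoro algebra and wreath product convolution},
J. Algebra \textbf{242} (2001), 656--671.

\bibitem{GJ}
I.~P.~Goulden and D.~M.~Jackson,
\emph{Transitive factorisations into transpositions and holomorphic
mappings on the sphere},
Proc. Amer. Math. Soc. \textbf{125} (1997), 51--60.

\bibitem{GJV}
I.~P.~Goulden, D.~M.~Jackson and A.~Vainshtein,
\emph{The number of ramified coverings of the sphere by the torus
and surfaces of higher genera}, Ann. Comb. \textbf{4} (2000), 27--46.

\bibitem{MZ}
M.~Mulase and N.~Zhang,
\emph{Polynomial recursion formula for linear Hodge integrals},
arXiv:0908.2267.

\end{thebibliography}

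\end{document}
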